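# A short proof of the Cai–Hayashi capacity theorem for wiretapped relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Hayashi determined the secrecy capacity of a chain of relays with limited private randomness, against an eavesdropper who may choose edges adaptively and alter what they carry. We give a short, self-contained proof of the full theorem. For the upper bound, the eavesdropper taps the largest terms in the chain rule for entropy. For the lower bound, every node follows the same polynomial encoding rule, and one counting argument proves secrecy against fixed, adaptive and active attacks together.

## 1. Previous work and what is new

The main capacity theorem of Cai and Hayashi [1, Theorem 3] concerns a line network with parallel edges, some of which are tapped on each hop. When the relays have little randomness, the capacity can be far below the cut-set bound.

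To my knowledge, the only existing proof is the original one. Hayashi's 2023 survey [2] restates the cases of zero and unlimited relay randomness and lists the lemmas used, but omits the proof as "too complicated". The one-hop case is the wiretap channel II of Ozarow and Wyner [3]. Papadopoulos, Czap and Fragouli [4] solved a related problem for erasure channels with feedback.

**What is new** is the proof, which covers all alphabets, all randomness budgets and all attack classes of the theorem. The table compares it with the original. Numbering follows the arXiv version of [1].

| Step | In [1] | Here |
|---|---|---|
| Upper bound | An inductive covering lemma (Lemma 5), Han's inequality (Lemma 4), and averaging over random tap sets | Tap the largest terms of a chain rule |
| Code | A matrix built from a tower of field extensions (Lemma 2), a code for unlimited randomness, and a recursive construction with three cases | One explicit rule for all nodes and budgets |
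| Secrecy against fixed attacks | Two invariants carried through that recursion | One count |
| Adaptive attacks | A reduction theorem (Theorems 1 and 2, Lemma 1) | The same count |
| Active attacks | A second reduction theorem, imported from [5] | The same count |

The main simplification is in the secrecy proof. We do not track what remains secret after each hop, and we do not reduce one kind of attack to another. We show that the eavesdropper reads exactly as many symbols as there are key symbols, and that her readings determine the keys once the other inputs are fixed. Her readings are therefore uniform.

**Credit for ingredients.** The recursion in the upper bound, and the idea of forwarding spare random symbols as later keys, are from [1]; see also [4]. The one-hop entropy estimate is a known consequence of Han's inequality [6] (compare [7, Lemma 1]). Our derivation adapts the chain-rule proof of Shearer's lemma due to Llewellyn and Radhakrishnan [8]. On a single hop, our code is polynomial ramp secret sharing [9, 10]. Proving secrecy by recovering the keys is a standard method for fixed eavesdroppers; see, for example, [11]. The observation that known alterations can be subtracted in a linear code is from [5].

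None of these results is assumed below. We use only basic properties of entropy and polynomial interpolation.

## 2. The theorem

Fix an integer $d\ge2$. Logarithms and entropies are to base $d$ unless marked otherwise.

**Network.** The nodes are a source $v_0$, relays $v_1,\dots,v_{c-1}$, and a terminal $v_c$. *Hop* $j$ consists of $k_j\ge1$ parallel edges from $v_{j-1}$ to $v_j$. At block length $n$, each edge carries one letter from an alphabet of size $d^n$.

**Codes.** The source holds a uniform message $M$. The sender $v_{j-1}$ of hop $j$ has a private uniform random variable $K_j$ with $H(K_j)\le n\gamma_j$. Here $\gamma_1=\infty$ and $\gamma_2,\dots,\gamma_c\in[0,\infty]$. The variables $M,K_1,\dots,K_c$ are independent.

The letters sent on hop $j$ are a function of $K_j$ and of the letters received by $v_{j-1}$ (of $K_1$ and $M$, if $j=1$). When no letter is altered, the terminal must recover $M$ without error. The *rate* is $H(M)/n$.

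A code is *linear* if the message, the private variables and the letters range over vector spaces over a finite field, and all nodes apply linear maps. As in [1], the space used on an edge may be a subset of its alphabet. A received letter outside that subset is treated as $0$.

**Attacks.** The eavesdropper, Eve, knows the code and taps $r_j$ edges of each hop $j$, where $0\le r_j\le k_j$. Her *transcript* is the sequence of letters she reads.

- In a *fixed* attack, she chooses the edges in advance.
- In an *adaptive* attack, each edge is chosen as a function of the letters read so far. She may read the edges in any order.
- In an *active* attack, she chooses edges adaptively in order of transmission. She may replace each letter she reads by any function of her readings so far.

A code is *secret* against a class of attacks if the transcript of each such attack is independent of $M$. Randomized attacks are covered by conditioning on Eve's coins. The *capacity* is the supremum of the rates of secret codes over all block lengths.

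Put $\rho_j=1-r_j/k_j$, and define

$$
u_0=0,\qquad u_j=\rho_j\min\{k_j,\ u_{j-1}+\gamma_j\},\qquad C=\min_{1\le j\le c}u_j. \tag{1}
$$

**Theorem 1 (Cai–Hayashi).** *The capacity is $C$ for each of the three classes of attacks, whether or not codes are required to be linear. More precisely:*

**(a)** *Every code of block length $n$ admits a fixed attack whose transcript $Z$ satisfies $H(M\mid Z)\le nC$.*

**(b)** *For every prime power $q\ge\max_j k_j$ and every $n$, there is an $\mathbb F_q$-linear code that is secret against all three classes and has rate at least*
$$C-\frac{(k_1+\dots+k_c)\log q}{n}.$$

Every class contains the fixed attacks, so (a) and (b) imply the capacity statement.

This gives all three formulas of [1, Theorem 3], whose factor $\log d$ equals $1$ in our units.

- **Limited randomness.** In the notation of [1], $u_j=\rho_jh^j$. So $C=\min_j\rho_jh^j$.
- **Unlimited randomness.** If every $\gamma_j=\infty$, then $C=\min_j(k_j-r_j)$.
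- **No relay randomness.** If $\gamma_j=0$ for $j\ge2$, then $u_j=\min\{k_j-r_j,\ \rho_ju_{j-1}\}\le u_{j-1}$ for $j\geq 2$. So $C=u_c=\min_j\,(k_j-r_j)\rho_{j+1}\cdots\rho_c$.

## 3. Proof of (a)

Let $Y_j=(Y_{j,1},\dots,Y_{j,k_j})$ be the letters on hop $j$. Write $Z_j$ for everything Eve reads on hops $1,\dots,j$, with $Z_0$ empty. We choose her edges hop by hop so that $H(Y_j\mid Z_j)\le nu_j$.

Suppose this has been done before hop $j$. Then

$$
H(Y_j\mid Z_{j-1})\le n\min\{k_j,\ u_{j-1}+\gamma_j\}.
$$

The first bound holds because $Y_j$ consists of $k_j$ letters. The second is vacuous for $j=1$, and holds for $j\ge2$ because $Y_j$ is a function of $(Y_{j-1},K_j)$.

By the chain rule,

$$
H(Y_j\mid Z_{j-1})=\sum_{i=1}^{k_j}H(Y_{j,i}\mid Y_{j,1},\dots,Y_{j,i-1},Z_{j-1}). \tag{2}
$$

Tap the $r_j$ edges with the largest terms. This choice depends only on the code, so the attack is fixed. Now replace $Z_{j-1}$ by $Z_j$ throughout (2). The tapped terms become zero and the other terms do not increase. Hence

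$$
H(Y_j\mid Z_j)\le\rho_j\,H(Y_j\mid Z_{j-1})\le nu_j,
$$

which completes the induction.

Finally, $M$ is a function of $Y_j$: run the later nodes with any fixed values of their private variables, and decode. So $H(M\mid Z_c)\le H(Y_j\mid Z_j)\le nu_j$ for every $j$. ∎

## 4. Proof of (b)

### The code

A *symbol* is an element of $\mathbb F_q$. Fix distinct symbols $a_1,\dots,a_{\max_j k_j}$. Put $N=n/\log q$. An edge can carry up to $N$ symbols, and the sender of hop $j$ may draw up to $N\gamma_j$ random symbols. Define

$$
\ell_0=0,\qquad t_j=\left\lfloor\frac{\min\{Nk_j,\ \ell_{j-1}+N\gamma_j\}}{k_j}\right\rfloor,\qquad \ell_j=(k_j-r_j)t_j. \tag{3}
$$

The message is a list of $L=\min_{1\le j\le c}\ell_j$ symbols. The source starts with this list, and hop $j$ proceeds as follows.

1. The sender brings its list to length $k_jt_j$, either by appending fresh random symbols or by deleting symbols from the end.
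2. It cuts the list into $k_j$ blocks in $\mathbb F_q^{t_j}$. These are the coefficients, highest degree first, of a polynomial $f_j$ of degree less than $k_j$. It sends $f_j(a_i)$ on edge $i$.
3. The receiver recovers the blocks by interpolation and discards the last $r_j$ of them. The remaining $\ell_j$ symbols form its list.

By (3), an edge carries $t_j\le N$ symbols, and a relay appends $\max\{0,k_jt_j-\ell_{j-1}\}\le N\gamma_j$ symbols. No list is ever shorter than $L$. So when nothing is altered, every list begins with $M$, and the terminal decodes correctly.

Without the floor, (3) would be recursion (1) multiplied by $N$. The floor at hop $j$ lowers $\ell_j$ by at most $k_j$, and earlier losses are not amplified because $\rho_j\le1$. Thus $\ell_j\ge Nu_j-(k_1+\dots+k_j)$, and the rate $L/N$ is as claimed.

### Secrecy

The *inputs* are the message symbols and all appended symbols. They are independent and uniform. In an unaltered run, every list consists of distinct inputs in predetermined positions.

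Call the $r_jt_j$ inputs discarded in step 3 of hop $j$, in an unaltered run, the *key* $W_j$. A discarded input never reappears. So the keys are disjoint, and they contain no message symbol. Together they have

$$D=\sum_j r_jt_j$$

symbols. Eve's transcript, written as one string, also has exactly $D$ symbols.

Fix an attack from any of the three classes. Fix also the values of all non-key inputs, including $M$.

**Claim.** *The transcript determines the keys.*

*Proof.* Replaying Eve's strategy along the transcript tells us which edges she tapped and what she added to each of them (the letter written minus the letter read). By linearity, each letter she read equals its value in the unaltered run plus a known linear function of these additions. Subtracting, we obtain $r_j$ values of each polynomial $f_j$ of the unaltered run, at distinct known points.

Now take $j=c,c-1,\dots,1$ in turn, and write

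$$f_j(x)=x^{r_j}g_j(x)+w_j(x),\qquad \deg w_j<r_j.$$

The coefficients of $w_j$ form $W_j$. The coefficients of $g_j$ form the list kept by $v_j$. That list contains only non-key inputs and symbols of $W_{j+1},\dots,W_c$, so $g_j$ is already known. We therefore know $w_j$ at $r_j$ distinct points, and interpolation gives $W_j$. □

The map from keys to transcripts is thus an injection $\mathbb F_q^D\to\mathbb F_q^D$, and hence a bijection. The keys are uniform, so the transcript is uniform on $\mathbb F_q^D$ whatever the values of the non-key inputs. In particular, it is independent of $M$. ∎

This completes the proof of Theorem 1.

**Example.** Take two hops with $k_j=2$, $r_j=1$, $\gamma_2=0$ and $d=q=n=2$. The source extends $M$ to $(M,A,B,B')$ and sends $(B,B')$ and $(M+B,A+B')$. The relay keeps $(M,A)$ and sends $A$ and $M+A$. Given $M$, Eve's letter on hop 2 determines $W_2=A$, and her letter on hop 1 then determines $W_1=(B,B')$. The rate is $1/2=C$.

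## 5. Two companion results

Theorem 1 does not depend on this section. We include it because two further results of [1] also have short proofs.

### Linear codes on arbitrary networks

Consider any acyclic network, with any number of sources and terminals, and any family $\mathcal A$ of permitted tap sets. Let $M$ be the tuple of messages. Let $Y_S$ denote the letters on an edge set $S$ in an unaltered run. The following is the reduction obtained in [1, Section II].

**Proposition 2.** *For a linear code with independent uniform messages and private variables, the transcript $Z$ of any adaptive or active attack satisfies*
$$I(M;Z)\le\max_{S\in\mathcal A}I(M;Y_S).$$

*Proof.* Let $X$ be the vector of all inputs, and let $U_S$ be the kernel of the linear map $X\mapsto Y_S$. On each coset of $U_S$, the message is uniform on a translate of the subspace $M(U_S)$. Its entropy is therefore the same on every coset, and equals $H(M\mid Y_S)$.

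Fix a possible transcript $z$, and let $S$ be the set of edges tapped when it occurs. If the input $x$ produces $z$, so does $x+w$ for every $w\in U_S$. Indeed, as long as Eve's readings are unchanged, so are her choices and additions, and $w$ contributes $0$ to the next letter she reads.

So the event $\{Z=z\}$ is a union of cosets of $U_S$. Conditioning further on the coset gives $H(M\mid Z=z)\ge H(M\mid Y_S)$. Average over $z$. ∎

### The multicast relay network

Now there are layers $0,\dots,c$, with $b_j$ nodes in layer $j$ and $b_0=1$. Each node of layer $j-1$ has $k_j$ edges to each node of layer $j$. Eve taps $r_j$ of the $\kappa_j=b_{j-1}k_j$ edges entering each node of layer $j$.

Terminal $i$ in layer $c$ must recover its own message $M_i$, of rate $R_i$. The messages are independent and must be jointly secret. Only the source has randomness. Here put $\rho_j=1-r_j/\kappa_j$.

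**Proposition 3** ([1, Theorem 6]). *For each class of attacks, with or without linearity, the closure of the set of achievable rate tuples is given by*

$$
0\le R_i\le\kappa_c-r_c,\qquad \sum_iR_i\le\min_j\ b_j(\kappa_j-r_j)\rho_{j+1}\cdots\rho_c. \tag{4}
$$

*Proof.* The message $M_i$ is a function of $\kappa_c$ letters and is independent of a set of $r_c$ of them. This gives the bound on $R_i$.

For the sum bound, write (2) for all $b_j\kappa_j$ edges of hop $j$. Among the edges entering each node, tap the $r_j$ with the largest terms. This removes at least a fraction $r_j/\kappa_j$ of the sum, and the rest of Section 3 is unchanged.

For achievability, we may assume that all $\rho_j>0$ and that the upper bounds in (4) are strict. Take $q\ge\max_j\kappa_j$. The source draws all keys and computes all lists backwards, as follows.

- The list of terminal $i$ is $M_i$, with $\lfloor NR_i\rfloor$ symbols.
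- For a node of layer $j\ge1$, cut its list into $\kappa_j-r_j$ equal blocks, padding with $O(1)$ zeros. Append $r_j$ random blocks as its key. Assign the values of the resulting polynomial to its $\kappa_j$ incoming edges.
- The list of a relay is the concatenation of the letters assigned to its outgoing edges.

During transmission, each relay interpolates, discards its key and padding, and sends out its list.

The lists of layer $j$ have total length $N\sum_iR_i/(\rho_{j+1}\cdots\rho_c)+O(1)$. For $j<c$ they all have the same length, so an edge of hop $j$ carries this total divided by $b_j(\kappa_j-r_j)$, up to $O(1)$. An edge into terminal $i$ carries $NR_i/(\kappa_c-r_c)+O(1)$ symbols. By (4), all these lengths are at most $N$ for large $n$.

Eve again reads as many symbols as there are key symbols. Given the messages, her transcript determines the keys from the last layer backwards, exactly as in the Claim. So it is uniform and independent of the messages. ∎

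**Scope.** Theorems 7–11 of [1] concern multicast with randomized relays or several sources, and are not reproved here. The per-source bound in Theorem 9 there in fact needs modification, because one source can supply keys for another. Take two sources, one relay and one terminal, with two edges and one tap on each link. The sources send $(A,M+A)$ and $(B,K+B)$, where $A,B,K$ are independent and uniform, and the relay sends $(K,M+K)$. This code is secret and gives the first source rate $1$, whereas the stated bound is $1/2$.
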